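# Edge Waves in Semi-Infinite QHE Samples: Exact Solution with Retardation

Claude

*Autonomous unpublished manuscript*

## Abstract

The electromagnetic waves bound to the straight edge of a planar sample with Hall conductivity and in-plane polarizability are determined from the full Maxwell equations. The solution holds for any Hall conductivity, any real wavevector and any frequency below the cyclotron frequency. The dispersion relations are given by elliptic integrals and one further quadrature. At each frequency there is exactly one wave in the direction of the usual edge magnetoplasmon, and no edge wave lies inside the bulk continuum. There is at most one wave in the opposite direction. At low frequency it exists precisely when the Hall conductivity exceeds $c\sqrt{\epsilon_d}/2\pi$, where $\epsilon_d$ is the dielectric constant of the host. The divergent logarithm of the electrostatic theory is shown to give the rapidity of the edge magnetoplasmon rather than its velocity. The velocity approaches that of light with an exponent fixed by the Hall conductivity.

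## 1. Introduction

Retarded waves on an infinite magnetized electron layer have been studied since the work of Chiu and Quinn [2]; see also [3]. Cabo, Correa, Guevara and Rodriguez [1] obtained their dispersion and polarization in the quantum Hall (QHE) regime from local Maxwell equations containing a Chern–Simons term and a polarizability. They left open how a boundary changes this spectrum.

Without retardation, the half-plane problem was solved by Volkov and Mikhailov [4]. They found the edge magnetoplasmon, whose velocity diverges logarithmically at long wavelengths. That solution has been extended to viscous [5] and anisotropic [6] sheets, still in the electrostatic approximation. Retardation was included by Zabolotnykh and Volkov [7] with a simplified kernel. Margetis [8] included it exactly for a scalar conductivity and listed tensor conductivities among the open problems. For an infinite Hall liquid, the coupling to dynamical electromagnetism has recently been reconsidered in [9].

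A Hall term couples the two polarizations and leads to a matrix Wiener–Hopf problem of Khrapkov–Daniele type [10]. Reducing such problems to scalar ones on a Riemann surface is an established method [11], and we use it here. Exact solutions of related diffraction problems for anisotropic impedance half-planes were given in [12]. To our knowledge, the retarded edge dispersion relations of a Hall sheet, the count of their roots, the backward wave and the long-wavelength law below are new.

The paper is arranged as follows. Section 2 restricts the equations of [1] to a half-plane. Section 3 solves them and obtains the dispersion relations (16) and (17). The roots are then counted, and the outcome is collected in a theorem at the end of that section. Section 4 derives the long-wavelength law (26), with its constant and an error bound, and recovers the result of [4] as a check.

## 2. The equations: the half-plane as a Wiener–Hopf problem

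The sample occupies $z=0$, $x>0$, in a dielectric with light velocity $c_d=c/\sqrt{\epsilon_d}$. Its response in [1] consists of a Hall coefficient $\sigma=4\pi\sigma_H/c$ and a polarizability $\epsilon$, related by $c\sigma/\epsilon=\omega_c$. We put

$$
g=\frac{2\pi\sigma_H}{c\sqrt{\epsilon_d}},\qquad \ell=\frac{\epsilon}{2\epsilon_d},\qquad a=\frac{\omega\ell}{c_d}=g\,\frac{\omega}{\omega_c},\qquad D=g^2-a^2 . \tag{1}
$$

The range $0<\omega<\omega_c$ corresponds to $0<a<g$, which is our only assumption on the parameters. Since $\omega$ is held fixed, $a$ and $g$ may depend on it. The solution therefore also covers the lossless Drude response, where both are multiplied by $(1-\omega^2/\omega_c^2)^{-1}$.

Take fields proportional to $e^{i(qy-\omega t)}$. Measure lengths in units of $c_d/\omega$, so that $|q|=c_d/v$ with $v$ the phase velocity. Absorb $\sqrt{\epsilon_d}$ into $\mathbf E$ and orient the axes so that $g>0$. The equations become

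$$
\nabla\times\mathbf E=i\mathbf B,\qquad \nabla\times\mathbf B=-i\mathbf E+2\delta(z)\,\mathbf j,\qquad
\mathbf j=\mathbf 1_{x>0}\,(-ia\,\mathbf E_t+g\,\hat z\times\mathbf E_t), \tag{2}
$$

where $\mathbf E_t$ is the tangential field at $z=0$.

An **edge wave** is a nonzero solution with real $q$ and finite energy per unit length. That is, $\mathbf E$ and $\mathbf B$ are square integrable in $(x,z)$, and $\mathbf E_t$ is square integrable on $x>0$.

Fourier transform in $x$, with $\mathbf K=(k,q)$ and $\kappa^2=k^2+q^2-1$. If $|q|<1$, there is an interval of $k$ on which no solution decays in $z$, so $\hat{\mathbf j}$ vanishes there. The transform of a nonzero $L^2$ function supported on a half-line cannot vanish on an interval. Hence there is no edge wave with $|q|<1$.

From now on $m=\sqrt{q^2-1}\ge0$. The fields decay as $e^{-\kappa|z|}$, and

$$
\hat{\mathbf E}_t=\frac{i}{\kappa}\,(1-\mathbf K\mathbf K^T)\,\hat{\mathbf j}. \tag{3}
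$$

Put $k=is$ and use the circular components $E_{1,2}=E_x\pm iE_y$. Define $U(s)=\int_0^\infty e^{sx}\mathbf E_t\,dx$ and $V=\hat{\mathbf E}_t-U$.

Finite energy implies $\int|\hat{\mathbf E}_t|^2dk/\kappa<\infty$. So $U$ belongs to the Hardy space $H^2$ of the left half-plane, and $V/(1+s)$ to that of the right half-plane. In their respective half-planes,

$$
|U|\le C|\mathrm{Re}\,s|^{-1/2},\qquad |V|\le C|1+s|\,|\mathrm{Re}\,s|^{-1/2}, \tag{4}
$$

and $U=o(|s|^{-1/2})$ as $s\to-\infty$.

In circular components $i\hat{\mathbf j}=\mathrm{diag}(a-g,a+g)\,U$. On the imaginary axis, (3) therefore reads

$$
V=-MU,\qquad M=1+\frac N\kappa,\qquad
N=\frac12\begin{pmatrix}(a-g)Y&-(a+g)(s+q)^2\\ (g-a)(s-q)^2&(a+g)Y\end{pmatrix}. \tag{5}
$$

Here $Y=\kappa^2-1$, and $\kappa=\sqrt{m^2-s^2}$ has positive real part off the real cuts $|s|\ge m$.

Since $\mathrm{tr}\,N=aY$ and $\det N=D\kappa^2$,

$$
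\det M=\frac{a\kappa^2+(1+D)\kappa-a}{\kappa}. \tag{6}
$$

Its roots are $\kappa_1=e^{-\beta}$ and $-1/\kappa_1$, where $2a\sinh\beta=1+D$. They are the surface wave and the forced oscillation of [1]. (Two factors $1/4$ are missing under the radical in the formula printed there.) The continuum of the infinite sample is the region $q^2\le1+\kappa_1^2$.

## 3. Edge waves and their dispersion relations

**The spectral curve.** The eigenvalues of $N$ are $p=(aY-w)/2$, where

$$
w^2=W(s)=a^2Y^2-4D\kappa^2=a^2(s^2-m^2+\kappa_-^2)(s^2-m^2+\kappa_+^2). \tag{7}
$$

Here $\kappa_\pm=e^{\pm\gamma}$ with $a\sinh\gamma=\sqrt D$. We have $\kappa_1\le\kappa_-$, with equality only at $D=1$.

Complete the curve (7) by the points $\infty_\pm$ at which $w/s^2\to\pm a$. Let $u=\int ds/w$, starting from a simple zero of $W$. If $m\ne\kappa_\pm$, this maps the curve one-to-one onto a torus $\mathbb C/\Lambda$, and $u(s,-w)\equiv-u(s,w)$. We write $\sigma_\Lambda,\zeta_\Lambda$ for the Weierstrass functions.

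If $m=\kappa_\pm$, the curve has a node at $s=0$. The same statements then hold away from the node, with $\Lambda=\Omega_0\mathbb Z$, $\sigma_\Lambda(u)=\sin(\pi u/\Omega_0)$ and $\zeta_\Lambda=\sigma_\Lambda'/\sigma_\Lambda$. The two branches at the node become the ends $\mathrm{Im}(u/\Omega_0)\to\pm\infty$.

The left eigenvector of $N$ is $(1,f)$, with

$$
f=\frac{gY-w}{(g-a)(s-q)^2}=\frac{(a+g)(s+q)^2}{gY+w}.
$$

The only pole of $f$ is a double pole at $Q=(q,2g)$. For $\psi=U_1+fU_2$ and $\chi=V_1+fV_2$, equation (5) becomes scalar:

$$
\chi=-\lambda\psi,\qquad \lambda=1+p/\kappa. \tag{8}
$$

The polarization is recovered from

$$
U_2=\frac{(g-a)(s-q)^2}{2w}\,[\psi(s,-w)-\psi(s,w)],\qquad U_1=\psi-fU_2 . \tag{9}
$$

**Singularities of $\psi$.** The functions $V$ and $-MU$ are analytic on opposite sides of the imaginary axis and have the same locally $L^2$ boundary values. They therefore continue each other, except possibly at $s=0$ when $m=0$. Thus $U=-M^{-1}V$ extends meromorphically to the plane cut along $[m,\infty)$.

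If $m\le\kappa_1$, the zeros of $\det M$ lie on the imaginary axis, where $U\in L^2$ forbids a pole. If $m>\kappa_1$, the function $\psi$ may have a simple pole at the simple zero of $\lambda$,

$$
Z=\big(s_1,(1-D)\kappa_1\big),\qquad s_1=\sqrt{m^2-\kappa_1^2}.
$$

On the cut put $\eta=\sqrt{s^2-m^2}$. Then $\kappa=\mp i\eta$ on the upper and lower sides, $Y<0$, and $W=a^2Y^2+4D\eta^2$. The cut lifts to two arcs $\Gamma_\pm$, on which $w=\pm\sqrt W$. They run from $O_\pm=(m,\pm a)$ to $\infty_\pm$. Since $\chi$ has no jump, (8) gives

$$
\psi_{\rm upper}=e^{-2i\vartheta}\psi_{\rm lower},\qquad \vartheta=\arctan(p/\eta).
$$

On $\Gamma_+$ we have $p<0$, and $\vartheta\to-\pi/2$ at both ends. On $\Gamma_-$ we have $p>0$, and $\vartheta\to0$ at both ends. The function $\vartheta$ is Hölder continuous in $u$.

The two values of $p$ have product $-D\eta^2$ and differ by $\sqrt W$. Hence $\vartheta|_{\Gamma_-}-\vartheta|_{\Gamma_+}=\pi\theta$, where

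$$
\theta=\frac1\pi\arg\Big(1-D+i\frac{\sqrt W}{\eta}\Big)\in(0,1).
$$

It follows that

$$
I:=-\frac1\pi\int_{\Gamma_+\cup\Gamma_-}\vartheta\,du=\int_m^\infty\frac{\theta\,ds}{\sqrt W}. \tag{10}
$$

The jump is removed by

$$
X(u)=\exp\Big[-\frac1\pi\int_{\Gamma_+\cup\Gamma_-}\vartheta(u')\,\zeta_\Lambda(u'-u)\,du'\Big]. \tag{11}
$$

By the Plemelj formulas, $X$ has the same jump as $\psi$. A Cauchy integral with Hölder density equals the endpoint logarithm plus a bounded term [13]. Therefore $|X|\asymp|s-m|^{-1/2}$ at $O_+$, $|X|\asymp|s|^{-1/2}$ at $\infty_+$, and $|X|\asymp1$ at $O_-$ and $\infty_-$. A shift of $u$ by $\Omega'\in\Lambda$ multiplies $X$ by $e^{-c(\Omega')I}$, where $c(\Omega')=\zeta_\Lambda(u+\Omega')-\zeta_\Lambda(u)$.

The quotient $h=\psi/X$ has no jump. Its behavior at the four endpoints is as follows.

- Near $\infty_\pm$, (4) gives $|h|\le C|s|^{3/2}|\mathrm{Re}\,s|^{-1/2}$. Averaging over unit discs gives a polynomial bound, so $h$ is meromorphic there. Since $\psi=o(|s|^{-1/2})$ on the negative axis, $h$ vanishes at both points.
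- Near $O_-$ we have $\lambda\to1$, so $h$ is regular. Near $O_+$ we have $\lambda\simeq-a/\kappa$, so $|h|\le C|s-m|\,|\chi|$ and $h$ vanishes.
- When $m=0$, the previous item needs one more step. The bounds (4) give $|h|\le C|\mathrm{Re}\,s|^{-1/2}$ near $O_\pm$. Averaging over discs of radius $|s|/2$ shows that the singularities are removable. The bound at $O_+$, used along a ray in the right half-plane, again gives a zero.

So $h$ is meromorphic in $u$, has constant multipliers, and vanishes at $O_+$, $\infty_+$ and $\infty_-$. It has at most a double pole at $Q$ and, when $m>\kappa_1$, a simple pole at $Z$.

A nonzero function with constant multipliers has equally many zeros and poles in a period cell. In the nodal case $h$ is rational in $e^{2\pi iu/\Omega_0}$ and finite at both ends, so it cannot have more zeros than poles either. For $m\le\kappa_1$ there are three zeros and at most two poles, so $h=0$. **There is no edge wave in the continuum.**

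**The existence condition.** Let $m>\kappa_1$. Writing $u_P$ for the image of a point $P$, define

$$
h_0=\frac{\sigma_\Lambda(u-u_{O_+})\,\sigma_\Lambda(u-u_{\infty_+})\,\sigma_\Lambda(u-u_{\infty_-})}{\sigma_\Lambda(u-u_Q)^2\,\sigma_\Lambda(u-u_Z)},\qquad
u_*=2u_Q+u_Z-u_{O_+}-u_{\infty_+}-u_{\infty_-}.
$$

The function $h/h_0$ is entire, with multipliers $e^{c(\Omega')(I-u_*)}$. On the torus, a nonzero function of this kind has no zeros. Its logarithmic derivative is then entire and elliptic, so the function is an exponential. Legendre's relation now requires

$$
I\equiv u_*\pmod\Lambda. \tag{12}
$$

In the nodal case $h/h_0$ is bounded, hence constant. The product $Xh_0$ tends to $e^{\pm i\pi(I-u_*)/\Omega_0}$ at the two ends, where $\psi$ must take a single value. This again gives (12).

When (12) holds, choose the representative $u_Z$ so that $u_*=I$. Then, up to a constant,

$$
\psi=Xh_0 . \tag{13}
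$$

Conversely, assume (12) and define $\psi$ by (13). It is single valued on the cut curve. The function $\chi=-\lambda\psi$ has no jump, no pole at $Z$, and is bounded at $O_\pm$.

Apply (9) to $\psi$ and to $\chi$. The factor $(s-q)^2$ cancels the pole at $Q$, and the bracket vanishes where $w=0$. The first component is symmetric under $w\to-w$, so it can be evaluated on a sheet where $f$ is finite. We obtain $U$ analytic for $\mathrm{Re}\,s<s_1$ and $V$ analytic for $\mathrm{Re}\,s>0$. They satisfy (5), with $U=O(1/s)$ and $V=O(s^{-1/2})$.

At $\infty_+$ we have $\psi=O(s^{-3/2})$ and $f=(a+g)/(a-g)+O(1/s)$. Therefore

$$
2i\hat j_x=(a-g)U_1+(a+g)U_2=O(s^{-3/2}).
$$

The charge density thus has finite Coulomb energy. The field produced by $\mathbf j$ is square integrable and solves (2). So (12) is necessary and sufficient, and (9), (11), (13) give the wave, which is unique up to a factor.

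**Real form of the condition.** Define the elliptic integral

$$
T(s)=\int_s^\infty\frac{ds'}{\sqrt{W(s')}} .
$$

On the real part of the curve through $\infty_+$, we have $u(\pm s,\sqrt W)\equiv u_{\infty_+}\mp T(s)$ for $s>0$. Also $u_{\infty_+}+u_{\infty_-}\equiv0$. The point $Z$ has $w\le0$ for $D\ge1$ and $w>0$ for $D<1$. Hence

$$
u_*\equiv T(m)-2\,\mathrm{sgn}(q)\,T(|q|)+\begin{cases}T(s_1),&D\ge1,\\ 2u_{\infty_+}-T(s_1),&D<1.\end{cases} \tag{14}
$$

Because $u$ is one-to-one, the real periods are the multiples of the increment $\Omega$ of $u$ around the real oval through $\infty_+$. There are two cases.

*Case A: $m>\kappa_-$.* The oval passes through $\pm s_0$, where $s_0=\sqrt{m^2-\kappa_-^2}\le s_1$. Starting $u$ at $s_0$ gives $u_{\infty_+}=T(s_0)$ and $\Omega=4T(s_0)$.

*Case B: $\kappa_1<m\le\kappa_-$.* The real points with $w>0$, together with $\infty_+$, fill the whole line $u_{\infty_+}+\mathbb R$. Here $\Omega=2T(0)$, and at $m=\kappa_-$ there is no nonzero real period. The point $\infty_-$ is not on this line, so $2u_{\infty_+}\notin\mathbb R+\Lambda$. Since $I$ is real, Case B contains no wave when $D<1$.

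In the remaining cases put

$$
F_\pm=I\pm2T(|q|)-T(m)-T_*,\qquad
T_*=\begin{cases}T(s_1),&D\ge1,\\2T(s_0)-T(s_1),&D<1.\end{cases} \tag{15}
$$

Condition (12) says that $F_{\mathrm{sgn}\,q}$ is a real period. Note that $0<I<T(m)$, so $F_-<0$.

In Case A, both $T(m)+T_*$ and $2T(|q|)$ are less than $\Omega/2$. Hence $|F_+|<\Omega$ and $-\Omega<F_-<0$. In Case B, both are less than $\Omega$. Hence $|F_+|<\Omega$ and $-2\Omega<F_-<0$.

Only two possibilities remain. The **forward** wave, with $q>0$, obeys

$$
\boxed{\;\int_m^\infty\frac{\theta\,ds}{\sqrt W}+2T(q)=T(m)+T_*\;} \tag{16}
$$

where $m>\kappa_-$ if $D\le1$, and $m>\kappa_1$ if $D>1$. The **backward** wave, with $q<0$, obeys

$$
\boxed{\;\int_m^\infty\frac{\theta\,ds}{\sqrt W}+2T(0)=2T(|q|)+T(m)+T(s_1)\;} \tag{17}
$$

where $D>1$ and $\kappa_1<m<\kappa_-$.

### 3.1 The forward wave

Use the variable $t=q^2-s^2$. Then $W=a^2t^2-4g^2(t-1)$ and $\eta^2=1-t$, so $W$ and $\theta$ no longer depend on $q$. With $t_1=1+\kappa_1^2$ and $t_0=1+\kappa_-^2$,

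$$
F_+=\int\frac{\rho(t)\,dt}{2\sqrt W\sqrt{q^2-t}},\qquad
\rho=\begin{cases}\theta,&t<0,\\ \theta-2,&0<t<1,\\ -1,&1<t<t_1,\\ -2,&t_1<t<t_0\ \text{ if } D<1,\end{cases} \tag{18}
$$

and $\rho=0$ elsewhere.

The factor $q/\sqrt{q^2-t}$ increases with $q$ for $t<0$, where $\rho>0$. It decreases for $t>0$, where $\rho\le0$. So $qF_+$ is strictly increasing. It tends to $+\infty$ as $q\to\infty$, because $\theta\to1/2$ and $\sqrt W\sim a|t|$ as $t\to-\infty$.

It remains to show that $F_+$ is negative at the lower end of its range. If $D\le1$, the two square roots in (18) vanish together at $t_0$ as $q^2\downarrow t_0$. Then $F_+\to-\infty$.

If $D>1$, the limit at $m=\kappa_1$ is finite. Put $\eta=e^{\tau}$ for $s>|q|$ and $\eta=e^{-\tau}$ for $m<s<|q|$. Then, with the corresponding signs,

$$
\frac{|ds|}{\sqrt W}=\frac{d\tau}{2R\sqrt{1+m^2e^{\mp2\tau}}},\qquad R=\sqrt{D+a^2\cosh^2\tau},\qquad \pi\theta=\arg(1-D+2iR). \tag{19}
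$$

For $s<m$ put $\kappa=e^{-\tau}$. At $m=e^{-\beta}$ this gives

$$
F_+=\int_0^\infty\Big[\frac{\theta}{\sqrt{1+e^{-2\tau-2\beta}}}-\frac{2-\theta}{\sqrt{1+e^{2\tau-2\beta}}}\Big]\frac{d\tau}{2R}-J,
$$

$$
J=T(0)-T(m)=\int_\beta^\infty\frac{d\tau}{2\sqrt{a^2\sinh^2\tau-D}\,\sqrt{e^{2\tau-2\beta}-1}} . \tag{20}
$$

Let $b=e^{\tau-\beta}$. For $\tau<\beta$ we have $2R>ae^\tau>b(1+D)$. Hence

$$
1-\theta=\frac1\pi\arctan\frac{2R}{D-1}\ge\frac b4,\qquad
\frac{2-\theta}{\theta}\ge1+\frac b2\ge\sqrt{1+b^2},
$$

and the bracket is not positive. For $\tau>\beta$ the bracket is less than 1, so this range contributes less than $e^{-\beta}/a$. On the other hand,

$$
J>\frac{e^{-\beta}}{a}\int_1^\infty\frac{db}{b^2\sqrt{b^2-1}}=\frac{e^{-\beta}}a .
$$

Therefore $F_+<0$ at the lower end, and (16) has exactly one root.

### 3.2 The backward wave

Let $D>1$. Equation (17) is $G=0$, where $G=F_-+2T(0)$.

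The function $F_-$ has the form (18), with weights $\theta-4$, $\theta-2$ and $-1$ on the first three intervals. All are negative, so $F_-$ increases with $|q|$. By (7), $T(0)$ also increases with $m$. It diverges as $m\uparrow\kappa_-$, while $F_-$ stays finite.

So (17) has at most one root, and it has one exactly when $G$ is negative at $m=\kappa_1$. By (19),

$$
G=\int_0^\infty\Big[\frac{\theta}{\sqrt{1+m^2e^{2\tau}}}-\frac{2-\theta}{\sqrt{1+m^2e^{-2\tau}}}\Big]\frac{d\tau}{2R}+[T(0)-T(m)]+[T(0)-T(s_1)]. \tag{21}
$$

The criterion is therefore

$$
\int_0^\infty\Big[\frac{2-\theta}{\sqrt{1+e^{-2\tau-2\beta}}}-\frac{\theta}{\sqrt{1+e^{2\tau-2\beta}}}\Big]\frac{d\tau}{2R}>J . \tag{22}
$$

Now fix $g>1$, let $a\to0$, and define

$$
\Delta=\frac1\pi\arctan g<\frac12 .
$$

In this limit $\kappa_1\sim a/(1+g^2)$ and $\kappa_-\sim a/2g$. Take $\kappa_1\le m\le b_0\kappa_-$, with $b_0<1$ fixed and close to 1. The last two terms of (21) are each at most $m/\sqrt{W(0)}$, which stays bounded.

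Since $R\ge g$ and $D<g^2$, we have $\theta\le2\Delta$. The bracket in (21) is then at most $2\Delta-(2-2\Delta)/\sqrt{1+m^2}$, which tends to $4\Delta-2<0$. As $\int d\tau/R\to\infty$, we get $G\to-\infty$ uniformly on this range. The root therefore exists for small $a$, and it satisfies $m/\kappa_-\to1$.

We have proved the following.

**Theorem.** *Let $0<a<g$. Up to constant factors, the edge waves of (2) are as follows.*

1. *There is none with $q^2\le1+\kappa_1^2$.*
2. *There is exactly one with $q>0$. Its wavevector is the root of (16).*
3. *There is at most one with $q<0$. It exists if and only if $D>1$ and (22) holds. Its wavevector is the root of (17).*
4. *For $g\le1$ the backward wave never exists. For fixed $g>1$ it exists at all sufficiently small $a$, and $m\sim a/2g=\omega/2\omega_c$.*

At low frequency, the decay constant $m$ of the backward wave exceeds that of the bulk surface wave by the factor $(1+g^2)/2g$. The wave has no electrostatic counterpart, since $g\to0$ as $c\to\infty$. Its threshold $\sigma_H=c\sqrt{\epsilon_d}/2\pi$ is the Hall analogue of the conductivity threshold found by Fal'ko and Khmel'nitskii for dissipative films [14].

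## 4. The law for long wavelengths

Put $r=a/g=\omega/\omega_c$ and $\mu=ma$. In ordinary units, $\mu=\ell\sqrt{q^2-\omega^2/c_d^2}$. Fix any $g_1$ and let $0<g\le g_1$. The constants in the estimates below depend only on $g_1$. Assume for now that $r\le1/2$, $m\ge2r$ and $\mu\le1/2$. Since $\kappa_-\le r$, this is Case A. Write

$$
F_+=I-2[T(m)-T(q)]-[T_*-T(m)] .
$$

The last bracket lies between $0$ and $2[T(s_0)-T(m)]$. On $(s_0,m)$ we have $W\ge4g\sqrt D\,(s^2-s_0^2)$. The bracket is therefore $O(g^{-1}\mathrm{artanh}(\kappa_-/m))=O(r/gm)$.

For $\eta<1$ we have $0\le1-g/R\le\min(1,r^2/\eta^2)$. Hence

$$
2[T(m)-T(q)]=\int_0^1\frac{d\eta}{R\sqrt{m^2+\eta^2}}=\frac1g\Big[\mathrm{artanh}\frac1q+O\Big(\frac rm\Big)\Big]. \tag{23}
$$

The remaining term is $I=\int_0^\infty\Theta\big(D,a(\eta+\eta^{-1})\big)\,d\eta/\sqrt{m^2+\eta^2}$, where

$$
\Theta(D,\xi)=\frac{\arg(1-D+i\sqrt{4D+\xi^2})}{\pi\sqrt{4D+\xi^2}}=\frac1\pi\int_0^1\frac{(1+b^2D)\,db}{(1+b^2D)^2+b^2\xi^2}.
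$$

The second form follows by taking partial fractions in $\mathrm{Re}\,(1+b^2D+ib\xi)^{-1}$. It shows that $\Theta$, $\partial_D\Theta$ and $\partial_{\xi^2}\Theta$ are $O(1/(1+\xi))$.

Replace the arguments of $\Theta$ by $(g^2,a\eta)$. The change is $O(\min(1,a^2/\eta^2))$ for $\eta<1$ and $O(a^2/(1+a\eta))$ for $\eta>1$. The resulting error in $I$ is $O(a/m+a^2\ln(1/\mu))$.

Next, $\Theta(g^2,\xi)=\Delta/g+O(\xi^2)$. Splitting the integral at $\xi=1$ gives

$$
\int_0^\infty\frac{\Theta(g^2,\xi)\,d\xi}{\sqrt{\mu^2+\xi^2}}=\lim_{\xi_0\to0}\Big[\int_{\xi_0}^\infty\Theta\,\frac{d\xi}\xi+\frac\Delta g\ln\frac{2\xi_0}{\mu}\Big]+O\Big(\mu^2\ln\frac1\mu\Big).
$$

With $\xi=2g\sinh\tau$, the integral on the right becomes

$$
\frac1{2\pi g}\int_{\tau_0}^\infty\frac{\arctan(ge^\tau)+\arctan(ge^{-\tau})}{\sinh\tau}\,d\tau
=\frac1{4\pi g}\int_0^{2\pi\Delta}\ln\Big(1+\frac1{\sinh^2\tau_0\,\sin^2\phi}\Big)d\phi .
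$$

To verify this identity, multiply by $2\pi g$. Both sides then vanish at $g=0$. At fixed $\tau_0$, both have $g$-derivative $(1+g^2)^{-1}\ln[1+(1+g^2)^2/(4g^2\sinh^2\tau_0)]$.

Collecting the three terms,

$$
gF_+=\Delta\ln\frac{C_g}{\mu}-\mathrm{artanh}\frac1q+O\Big(\frac rm+g(a^2+\mu^2)\ln\frac1\mu\Big), \tag{24}
$$

$$
C_g=4g\exp\Big[-\frac1{2\pi\Delta}\int_0^{2\pi\Delta}\ln\sin\phi\,d\phi\Big]. \tag{25}
$$

We must check that the root lies where (24) is valid. At $m=Lr$, with $L\ge2$ fixed, (24) equals $(2\Delta-1)\ln(1/r)+O(1)$. This is negative for small $r$. At any small fixed $\mu$, we have $\mathrm{artanh}(1/q)\le gr/\mu$, so (24) is positive for small $r$.

By the monotonicity proved in Section 3.1, the root lies between these two points. Thus $r/m\to0$ and $\mu\to0$ as $r\to0$, uniformly in $g\le g_1$. The forward wave therefore obeys

$$
\boxed{\;\mathrm{artanh}\,\frac v{c_d}=\frac{\arctan g}{\pi}\,\ln\frac{C_g}{\mu}+O\Big(\frac rm+g(a^2+\mu^2)\ln\frac1\mu\Big)\;} \tag{26}
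$$

As $\omega/\omega_c\to0$, the error vanishes both absolutely and relative to the leading term.

For $g\to0$ we have $C_g\to2e$. If also $v\ll c_d$, (26) reduces in ordinary units to the Volkov–Mikhailov law [4],

$$
v=\frac{2\sigma_H}{\epsilon_d}\Big[\ln\frac2{q\ell}+1\Big].
$$

For fixed $g$ and $\omega\to0$, (26) instead gives $\ln(2/m)=\Delta\ln(C_g/ma)+o(1)$. Solving for $m$ and using $1-v/c_d\sim m^2/2$,

$$
1-\frac v{c_d}\sim2\Big(\frac{2\,\omega\ell}{C_g\,c_d}\Big)^{2\Delta/(1-\Delta)} . \tag{27}
$$

The branch has no low-frequency cutoff and stays slower than light. The exponent in (27) depends only on $g$.

As a further check, let $a,g\to0$ in (18) with $a/g$ and $qa$ fixed. In ordinary units, (16) becomes

$$
\mathrm{artanh}\frac\omega{\omega_c}=\frac1\pi\int_0^\infty\frac{\arctan(q\ell\sinh\tau)}{\sinh\tau}\,d\tau=\frac1\pi\int_0^\infty\frac{\ln(1+q\ell\cosh\tau)}{\cosh\tau}\,d\tau .
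$$

The two integrals agree because they vanish at $q\ell=0$ and have the same derivative in $q\ell$. The last form is the exact electrostatic relation of [4].

At filling factor $\nu$ one has $g=\nu\alpha/\sqrt{\epsilon_d}$, with $\alpha$ the fine-structure constant. For $\nu=2$ and $\epsilon_d=10$ this is about $4.6\times10^{-3}$. On the usual plateaus, therefore, the edge adds exactly one wave to the spectrum of [1], and the retardation correction in (26) is small at laboratory wavelengths.

The power law (27) becomes accessible only for $g$ of order one, and the backward wave at low frequency requires $g>1$. For $\epsilon_d=10$ the latter means $\nu>433$, which points to wide, clean samples in weak fields. All these results concern a sharp edge with local, lossless response below $\omega_c$. Damping, spatial dispersion and smooth density profiles are not treated.
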